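# Closeness to k-wise uniformity without hypercontractivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Donnell and Zhao proved that every distribution on $\{-1,1\}^n$ is within total variation distance $e^k\sqrt W$ of a $k$-wise uniform distribution, where $W$ is its Fourier weight on levels $1,\dots,k$. Their proof rests on the sharp hypercontractive inequality. We give a short, self-contained proof that uses one second-moment identity and the maximum modulus principle instead. It also lowers the base $e$ to $\sqrt{4+\sqrt2}<2.327$.

## 1. Introduction

For $f:\{-1,1\}^n\to\mathbb R$, write $f(x)=\sum_{S\subseteq[n]}\hat f(S)x^S$, where $x^S=\prod_{j\in S}x_j$. Means, norms and inner products on the cube refer to the uniform measure.

A *density* is a function $\varphi\ge0$ with mean $1$. The total variation distance between densities is $d(\varphi,\psi)=\frac12\|\varphi-\psi\|_1$. A density is *$(\varepsilon,k)$-wise uniform* if $|\hat\varphi(S)|\le\varepsilon$ whenever $1\le|S|\le k$. It is *$k$-wise uniform* if this holds with $\varepsilon=0$. Let $\delta_k(\varphi)$ be the distance from $\varphi$ to the nearest $k$-wise uniform density, and put
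$$c=\sqrt{4+\sqrt2}=2.326\ldots<e .$$

**Theorem 1.** For all $n,k\ge1$, every density $\varphi$ on $\{-1,1\}^n$ satisfies
$$\delta_k(\varphi)\le c^k\Big(\sum_{1\le|S|\le k}\hat\varphi(S)^2\Big)^{1/2}.$$
In particular, if $\varphi$ is $(\varepsilon,k)$-wise uniform, then $\delta_k(\varphi)\le c^kn^{k/2}\varepsilon$. For $k=1$ this improves to $\delta_1(\varphi)\le\varepsilon$.

With $e$ in place of $c$, this is the main theorem of O'Donnell and Zhao [OZ, Theorem 1.1].

### Previous results

For $(\varepsilon,k)$-wise uniform densities, Alon, Goldreich and Mansour [AGM] proved $\delta_k=O(n^k\varepsilon)$. Alon et al. [AAKMRX] improved this to $O((n\log n)^{k/2}\varepsilon)$. O'Donnell and Zhao removed the logarithm and showed that $n^{k/2}$ is optimal for even $k$. Derksen, Ivanov, Lee and Viola [DILV] sharpened that lower bound. Chan, d'Orsi and Xu [CDX] extended the upper-bound argument to other finite domains.

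The proof in [OZ] uses linear programming duality to reduce the theorem to the inequality
$$\|p\|_2\le C^k\|p\|_1\qquad(\deg p\le k)\tag{1}$$
for nonnegative $p$. It then quotes (1) with $C=e$. The difficulty of the theorem lies in (1), and the earlier routes to it that we know are these.

* **Hypercontractivity.** Bonami's $(2,q)$ inequality [B] and Hölder's inequality give $C=(q-1)^{q/(2q-4)}$. This exceeds $e$ for every $q>2$. The case $q=4$, which has an easy inductive proof, gives only $C=3$. Reaching $e$ requires the sharp inequality at non-integer exponents $q\downarrow2$ [O, Theorem 9.22].
* **Entropy.** One can work directly in that limit, using Gross's logarithmic Sobolev inequality [G] and Jensen's inequality. A full proof needs a sharp two-point inequality and a tensorization argument.
* **Complex hypercontractivity.** Eskenazis and Ivanisvili [EI] combined this with conformal mapping to obtain $C=2.69076$. Ivanisvili and Xie [IX] record that the same argument gives $C=2.408\ldots$, and that no $C<\sqrt3$ is possible.

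### What is new

We prove (1) directly. The proof uses no hypercontractivity, entropy, two-point inequality, induction on $n$, or limit in an exponent. It gives $C=c$, also for signed $p$, which to our knowledge is the best base known for (1).

The deduction of Theorem 1 from (1) is the mixture argument of [OZ], which we reprove in geometric form. For $k=1$, a single product distribution replaces their mixture of $n$ distributions.

Sections 2 and 3 contain the entire proof. Section 4 is independent of them and gives a short proof of the known matching lower bound.

Besides Parseval's identity and Cauchy–Schwarz, the proof of Theorem 1 uses two textbook facts.

* A point outside a compact convex subset of Euclidean space is strictly separated from it by a linear functional.
* *Maximum modulus principle.* If a rational function has no pole in a closed disc, or none in a closed half-plane including $\infty$, then its modulus there is at most its supremum on the boundary.

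## 2. Nonnegative polynomials

We regard a function $p$ on the cube as a multilinear polynomial on $\mathbb C^n$. For $a\in[-1,1]^n$, the value $p(a)$ is the average of $p$ over independent signs with means $a_1,\dots,a_n$. So if $p\ge0$ on $\{-1,1\}^n$, then $p\ge0$ on $[-1,1]^n$.

**Lemma 2.** If $p:\{-1,1\}^n\to[0,\infty)$ has degree at most $k$, then $\|p\|_2\le c^k\,\mathbb Ep$.

The idea is to evaluate $p$ at two uncorrelated random points and multiply the values. Conjugating one of the points leaves the modulus of the product unchanged, but it makes the points correlated.

*Proof.* By scaling, assume $\mathbb Ep=1$. The polynomial
$$F(t)=\sum_S\hat p(S)^2\,t^{|S|}$$
has degree at most $k$, with $F(0)=1$ and $F(1)=\|p\|_2^2$.

**Step 1: an identity.** Choose $\alpha_1,\dots,\alpha_n$ independently and uniformly from $\{0,\frac\pi2,\pi,\frac{3\pi}2\}$. For $z\in\mathbb C$, put
$$P(z)=p\big(\cos(z+\alpha_1),\dots,\cos(z+\alpha_n)\big).$$
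We have $\mathbb E\cos(z+\alpha_j)=0$ and $\mathbb E[\cos(z+\alpha_j)\cos(z'+\alpha_j)]=\frac12\cos(z-z')$. When we expand $P(z)P(z')$, products of distinct monomials therefore have mean zero, and
$$\mathbb E[P(z)P(z')]=F\big(\tfrac12\cos(z-z')\big).\tag{2}$$

**Step 2: a bound on the imaginary axis.** Fix $s\ge0$. Since $P(-is)=\overline{P(is)}$, there is a number $u=u(\alpha)$ with $|u|=1$ and $uP(is)=P(-is)$. Define
$$R(z)=\mathbb E\big[u\,P(z)P(z-\tfrac\pi2)\big].$$
Since $P\ge0$ on the real line, (2) gives
$$|R(z)|\le\mathbb E\big[P(z)P(z-\tfrac\pi2)\big]=F(0)=1\qquad(z\in\mathbb R).\tag{3}$$
Now $R$ is a trigonometric polynomial of degree at most $2k$, so $e^{2ikz}R(z)$ is an ordinary polynomial in $e^{iz}$. By (3), this polynomial is bounded by $1$ on the unit circle, and hence at the point $e^{-s}$. That is, $|R(is)|\le e^{2ks}$. By the choice of $u$ and by (2),
$$R(is)=\mathbb E\big[P(-is)P(is-\tfrac\pi2)\big]=F(t),\qquad\text{where } t=\tfrac i2\sinh 2s .$$
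For this $t$ we have $|\sqrt2+4t|^2=2+(e^{2s}-e^{-2s})^2\ge e^{4s}$. Therefore
$$|F(t)|\le|\sqrt2+4t|^k.\tag{4}$$
As $s$ varies, $t$ covers the upper imaginary axis. Since $F$ has real coefficients, (4) holds on the whole imaginary axis.

**Step 3: evaluation at $1$.** The rational function $F(t)/(\sqrt2+4t)^k$ has no pole in $\operatorname{Re}t\ge0$. It has none at $\infty$ either, because $\deg F\le k$. By the maximum modulus principle, (4) holds throughout this half-plane. At $t=1$ it reads $\|p\|_2^2\le(4+\sqrt2)^k$. ∎

**Remark (signed polynomials).** The same proof gives (1) with $C=c$ for every real $p$ of degree at most $k$. Normalize $\|p\|_1=1$, and define $Q$ from the function $|p|$ on the cube just as $P$ was defined from $p$. By averaging, $|P|\le Q$ on the real line. Identity (2) needs no degree assumption, so for real $z$,
$$|R(z)|\le\mathbb E\big[Q(z)Q(z-\tfrac\pi2)\big]=\|p\|_1^2=1.$$
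This replaces (3), and the rest is unchanged. Theorem 1 does not need this extension.

## 3. Proof of Theorem 1

Let $V$ be the span of the monomials $x^S$ with $1\le|S|\le k$, and let $\Pi$ be the orthogonal projection onto $V$. We may assume $\Pi\varphi\ne0$, since otherwise $\varphi$ is already $k$-wise uniform.

To prove $\delta_k(\varphi)\le w$ for a given $w>0$, it suffices to find a density $\psi$ with
$$\Pi\psi=-\Pi\varphi/w.\tag{5}$$
Indeed, $(\varphi+w\psi)/(1+w)$ is then $k$-wise uniform, and its distance from $\varphi$ is $\frac w{1+w}\,d(\varphi,\psi)\le w$.

Take $w=c^k\|\Pi\varphi\|_2$ and $h=-\Pi\varphi/w$, so that $\|h\|_2=c^{-k}$. Suppose (5) has no solution. Then $h$ lies outside the compact convex set $\{\Pi\psi:\psi\text{ a density}\}\subseteq V$. So some $g\in V$ satisfies
$$\langle g,h\rangle>\max_\psi\,\langle g,\Pi\psi\rangle=\max_\psi\,\langle g,\psi\rangle=\max_xg(x)=:M .$$
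Since $g$ has mean zero, $M-g$ is a nonnegative polynomial of degree at most $k$ with mean $M$. Lemma 2 now gives the contradiction
$$\langle g,h\rangle\le c^{-k}\|g\|_2\le c^{-k}\|M-g\|_2\le M .$$
This proves the first assertion. The second follows because $[n]$ has at most $n^k$ nonempty subsets of size at most $k$.

For $k=1$, take $w=\varepsilon$. The product density $\psi(x)=\prod_j\big(1-\hat\varphi(\{j\})x_j/\varepsilon\big)$ satisfies (5). ∎

## 4. Complement: optimality for even k

The following bound implies the lower bound $\Omega(1/k)^kn^{k/2}\varepsilon$ of [OZ]. The better dependence on $k$ is due to [DILV]. We use the example and the test function of [OZ], together with the classical bound on the zeros of Krawtchouk polynomials, as in [DILV]. The simplification is that the inequality $\min(g,1)\ge g-g^2/4$ replaces the tail estimates.

**Proposition 3.** Let $k$ be even with $2\le k\le n$, and let $0<\varepsilon\le k!/(4kn)^{k/2}$. Then some $(\varepsilon,k)$-wise uniform density $\varphi$ has
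$$\delta_k(\varphi)\ge\frac14\Big(\frac n{4e^2k}\Big)^{k/2}\varepsilon .$$

*Proof.* Put $r=2\sqrt{kn}$ and $m=r^k/k!$, so the hypothesis is $\varepsilon\le1/m$.

**The example.** Let $K_j=\sum_{|S|=j}x^S$ and $\sigma=x_1+\dots+x_n$. The recurrence
$$\sigma K_j=(j+1)K_{j+1}+(n-j+1)K_{j-1}$$
shows that $k!K_k=\det(\sigma I-J)$. Here $J$ is the $k\times k$ symmetric tridiagonal matrix with zero diagonal and $J_{j,j+1}=\sqrt{j(n-j+1)}$.

The row sums of $J$ are at most $r$, so its eigenvalues lie in $[-r,r]$. They come in pairs $\pm\lambda_l$, because $J$ is similar to $-J$ and $k$ is even. Thus
$$k!K_k=\prod_{l=1}^{k/2}(\sigma^2-\lambda_l^2).$$
This product is nonnegative if $|\sigma|\ge r$, and has modulus at most $r^k$ otherwise. Hence $g=K_k/m$ satisfies $g\ge-1$, and $\varphi=1+g$ is a $(1/m,k)$-wise uniform density.

**The test.** Let $v=\mathbb Eg^2=\binom nk/m^2$. Counting triples of $k$-sets with empty symmetric difference gives
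$$\mathbb Eg^3=\frac vm\binom k{k/2}\binom{n-k}{k/2}\le\frac vm\cdot\frac{2^kn^{k/2}}{(k/2)!}\le v,$$
where the last step uses $k!/(k/2)!\le k^{k/2}$.

The function $T=\min(g,1)$ satisfies $|T|\le1$ and $g-g^2/4\le T\le g$. Every $k$-wise uniform density $\varphi'$ therefore has $\langle\varphi',T\rangle\le\langle\varphi',g\rangle=0$, whereas
$$\langle\varphi,T\rangle\ge\mathbb E\big[(1+g)(g-g^2/4)\big]=v-\tfrac14\big(v+\mathbb Eg^3\big)\ge\frac v2 .$$
It follows that
$$\delta_k(\varphi)\ge\frac v4=\frac1{4m}\cdot\frac{n(n-1)\cdots(n-k+1)}{r^k}\ge\frac1{4m}\Big(\frac n{4e^2k}\Big)^{k/2},$$
since $n(n-1)\cdots(n-k+1)\ge(n!)^{k/n}\ge(n/e)^k$. This proves the case $\varepsilon=1/m$.

**Smaller $\varepsilon$.** Write $\varepsilon=\tau/m$ with $0<\tau<1$, and let $\varphi_0$ be a nearest $k$-wise uniform density to $\varphi$. The density $\varphi_\tau=\tau\varphi+(1-\tau)\varphi_0$ is $(\varepsilon,k)$-wise uniform, and $d(\varphi,\varphi_\tau)=(1-\tau)\delta_k(\varphi)$. By the triangle inequality, $\delta_k(\varphi_\tau)\ge\tau\,\delta_k(\varphi)$. ∎

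## References

[AAKMRX] N. Alon, A. Andoni, T. Kaufman, K. Matulef, R. Rubinfeld and N. Xie, *Testing k-wise and almost k-wise independence*, STOC 2007.

[AGM] N. Alon, O. Goldreich and Y. Mansour, *Almost k-wise independence versus k-wise independence*, Inform. Process. Lett. 88 (2003).

[B] A. Bonami, *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier 20 (1970).

[CDX] S. O. Chan, T. d'Orsi and J. Xu, *Strongly refuting random CSP without literals*, arXiv:2604.27336 (2026).

[DILV] H. Derksen, P. Ivanov, C. H. Lee and E. Viola, *Pseudorandomness, symmetry, smoothing: I*, arXiv:2405.13143 (2024).

[EI] A. Eskenazis and P. Ivanisvili, *Polynomial inequalities on the Hamming cube*, arXiv:1902.02406 (2019).

[G] L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975).

[IX] P. Ivanisvili and X. Xie, *Grokability in five inequalities*, arXiv:2605.05193 (2026).

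[K] D. M. Kane, *The Gaussian surface area and noise sensitivity of degree-d polynomial threshold functions*, Comput. Complexity 20 (2011).

[O] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[OZ] R. O'Donnell and Y. Zhao, *On closeness to k-wise uniformity*, arXiv:1806.03569 (2018).

[P] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. 1206, Springer, 1986.

**Sources of ideas in Lemma 2.** The random curve in Step 1 is a bounded analogue of the Gaussian rotation of Maurey and Pisier [P], which Kane [K] applied to polynomials. The growth estimate for trigonometric polynomials in Step 2 is Bernstein's classical argument. Extrapolating from complex values of the noise parameter, as in Step 3, appears in [EI], where the initial bound comes from complex hypercontractivity. The step we believe to be new is obtaining such a bound by conjugating one of two uncorrelated factors.
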